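\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vm}{\bm{m}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vW}{\bm{W}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vb}{\bm{b}}
\newcommand{\tU}{\widetilde{\bm{U}}}
\newcommand{\hU}{\widehat{\bm{U}}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Ov}[1]{\overline{#1}}
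\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}

\begin{document}

\title{\bf Maximal entropy production for the Euler system\\
of gas dynamics: a proof by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, and Yu proved that a dissipative
measure-valued solution of the Euler system is a weak solution whenever it is
maximal in the sense of Dafermos. Their argument rests on an existence theory
based on vanishing higher order viscosity. We give a short self-contained proof,
in which the competing solution comes from one pointwise identity and the
Hahn--Banach theorem. It uses no approximate solutions and applies to Lipschitz
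domains in any dimension.
\end{abstract}

{\small\noindent
{\bf 2020 Mathematics Subject Classification:} 35Q31 (primary); 35D30, 46A22
(secondary)
\tableofcontents}

\section{Introduction}

The aim of this note is a simpler proof of the main result of Feireisl,
Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, and Yu \cite[Theorem 3.2]{FLY}: among the
dissipative measure-valued (DMV) solutions of the Euler system, only weak
solutions can maximize the entropy production rate. The proof has three
ingredients:
\begin{enumerate}
\item For a \emph{single} test function, the sum of the weak formulation and the
energy inequality is satisfied by an explicit field, given by the Legendre
transform of the energy.
\item The Hahn--Banach theorem then yields one measure that satisfies these
relations for \emph{all} test functions.
\item As in \cite{FLY}, a positive energy defect can be spent on heating the gas,
which makes the total entropy jump.
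\end{enumerate}

\subsection{The Euler system}

The density $\vr$, the momentum $\vm$, and the entropy per unit volume $S$ of an
inviscid gas in a bounded container $\Omega \subset R^d$ are subject to
\begin{equation} \label{euler}
\partial_t \vr + \Div \vm = 0, \quad
\partial_t \vm + \Div \Big( \frac{\vm \otimes \vm}{\vr} \Big) + \Grad p = 0, \quad
\partial_t S + \Div \Big( S \frac{\vm}{\vr} \Big) \geq 0,
\end{equation}
together with $\vm \cdot \bm{n}|_{\partial \Omega} = 0$ and conservation of the
total energy $\intO{E}$. We write $\vU = (\vr, \vm, S)$ and take the polytropic
law
\begin{equation} \label{eos}
p = \vr^\gamma \exp \Big( \frac{S}{c_v \vr} \Big), \qquad
E = \frac{|\vm|^2}{2\vr} + c_v p, \qquad c_v = \frac{1}{\gamma - 1}, \quad
\gamma > 1 .
\end{equation}
For $d = 2,3$, the initial data do not in general determine a unique weak
solution, see \cite{FKKM}.

\subsection{Dafermos' criterion}

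Dafermos \cite{Daf} suggested comparing solutions by the growth of their total
entropy $\Sigma(t) = \intO{S(t,\cdot)}$. We write $\vU_1 \prec_{\rm D} \vU_2$ if,
for some $\tau \geq 0$,
\begin{equation} \label{order}
\vU_1(t) = \vU_2(t) \ \mbox{ for all } t \leq \tau, \qquad
\frac{\D^+}{\D t} \Sigma_1(\tau) < \frac{\D^+}{\D t} \Sigma_2(\tau),
\end{equation}
where $\frac{\D^+}{\D t}\Sigma(\tau) = \limsup_{h \to 0+}
(\Sigma(\tau + h) - \Sigma(\tau))/h$. For measure-valued solutions, the relation
is applied to the expected values.

\subsection{Earlier work on measure-valued solutions}

Measure-valued solutions go back to DiPerna \cite{DiP} and DiPerna and Majda
\cite{DM}. The DMV solutions of \eqref{euler} are due to B\v{r}ezina and Feireisl
\cite{BF}. The theorem of \cite{FLY} is discussed further in \cite{CFKM} and
\cite{Fei}. The only proof we know is the original one, which stops a solution at
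a time of positive defect and restarts it with more entropy. We keep this idea.

The analytic work lies in producing the solution after the restart. In
\cite{FLY}, it is imported from Breit, Feireisl, and Hofmanov\'a
\cite[Proposition 3.8]{BFH}, cf.\ also Kr\"oner and Zajaczkowski \cite{KZ}. There
one solves a nonlinear system, which couples two transport equations to a
momentum equation with higher order viscosity, and then lets the viscosity vanish
in the sense of Young measures. Our simplification is to remove this
construction. We solve no differential equation and pass to no limit in
approximate solutions. The tools are elementary convexity, the Hahn--Banach
theorem, and standard measure theory.

Several of the ideas we use have a history. The Legendre transform is Godunov's
potential \cite{God}. The resulting cancellation of the flux term is a central
hypothesis of Eiter and Lasarzik \cite{EL}, whose work is closest to ours in
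method, see also \cite{ELS}. They construct energy-variational solutions by
solving a variational problem at each time step and sending the step to zero.
Duality with respect to space-time test functions was developed by Brenier
\cite{Bre} and, with time dependent weights, by Vorotnikov \cite{Vor}. Here we
observe that dividing the test function by the integrated weight turns the whole
integrand into a space-time divergence, see \eqref{key}. This is why one
separation suffices for the entire time interval.

Sections \ref{d} and \ref{M} contain the definitions and the statement. The
continuation is built in Section \ref{s}, and the proof is completed in
Section \ref{P}.

\section{Dissipative measure-valued solutions}
\label{d}

Let $\Omega \subset R^d$, $d \geq 1$, be a bounded Lipschitz domain, let
$0 < T < \infty$, and fix $\underline{s} \in R$. The phase space is the convex
cone
\[
Q = \{ (\vr, \vm, S) \mid \vr > 0,\ S \geq \underline{s} \vr \} \cup \{ 0 \}.
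\]
The flux is the $(d+2) \times d$ matrix with three blocks of rows
\[
\F(\vU) = \Big( \vm ;\ \mathbb{T} ;\ S \frac{\vm}{\vr} \Big), \qquad
\mathbb{T} = \frac{\vm \otimes \vm}{\vr} + p \mathbb{I}.
\]
The functions $p$, $E$, $\F$ are set to zero at $\vU = 0$. We put $E = \infty$
outside $Q$ and $\E(\vU) = \intO{E(\vU)}$. Clearly,
\begin{equation} \label{stress}
\mathbb{T} \geq 0, \qquad r_0 \tr \mathbb{T} \leq E, \qquad \mbox{where } \
r_0 = \min \Big\{ \frac12 , \frac{c_v}{d} \Big\}.
\end{equation}

\begin{Lemma}[{\bf Properties of the energy}] \label{LE}
\leavevmode
\begin{itemize}
\item[\rm (i)] $|\vU|^q \leq C(1 + E(\vU))$ with
$q = \frac{2\gamma}{\gamma + 1} > 1$.
\item[\rm (ii)] The ratio $\big( |\vU| + |S \vm/\vr| \big)/(1 + E)$ is bounded on
$Q$. It tends to zero as $\vr \to 0$, and as $E \to \infty$.
\item[\rm (iii)] $E$ is l.s.c.\ on $R^{d+2}$ and strictly convex on $Q$.
\end{itemize}
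\end{Lemma}

\begin{proof}
Put $s = S/\vr$ and $a = \vr (1 + s^2)$. As $s \geq \underline{s}$, we have
$1 + s^2 \leq C e^{s/(2 \gamma c_v)}$ and $\vr \leq C p^{1/\gamma}$. Hence
\[
|\vU| + |s \vm| \leq 2a + 2\sqrt{a E}, \qquad
a \leq C \vr^{1/2} E^{1/(2\gamma)} \leq C E^{1/\gamma},
\]
which gives (i) and (ii). By (ii), a limit of states of bounded energy either has
positive density or equals $0$, so the sublevel sets of $E$ are closed.

The function $p^{1/\gamma} = \vr \exp (S/(\gamma c_v \vr))$ of $(\vr, S)$ is
convex. It is affine only along rays from the origin, and on these it strictly
increases. Thus $p$ is strictly convex in $(\vr, S)$. The kinetic energy is
convex, and strictly convex in $\vm$ for fixed $\vr > 0$.
\end{proof}

\subsection{DMV solutions}

We consider pairs formed by a parametrized probability measure on $Q$ and a
positive semi-definite concentration measure,
\[
\V \in L^\infty_{\rm weak-(*)}((0,T) \times \Omega; \mathfrak{P}(Q)), \qquad
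\fC \in L^\infty_{\rm weak-(*)}
(0,T; \mathcal{M}^+(\Ov{\Omega}; R^{d \times d}_{\rm sym})).
\]
A \emph{test function} is a field
$\Phi = (\varphi, \bfphi, \chi) \in C^1_c([0,T) \times \Ov{\Omega}; R^{d+2})$ with
$\bfphi \cdot \bm{n}|_{\partial \Omega} = 0$. We abbreviate
\[
\B_{t_1}^{t_2}[\Phi] = \int_{t_1}^{t_2} \bigg[
\intO{ \big\langle \V_{t,x}; \tU \cdot \partial_t \Phi
+ \F(\tU) : \Grad \Phi \big\rangle }
+ \int_{\Ov{\Omega}} \Grad \bfphi : \D \fC(t) \bigg] \dt .
\]

\begin{Definition}[{\bf DMV solution}] \label{DMV}
Fix $r > 0$ and initial data $\vU_0$ with $\E(\vU_0) < \infty$. The pair
$(\V, \fC)$ is a \emph{DMV solution} if
\begin{align}
\B_0^T[\Phi] + \intO{ \vU_0 \cdot \Phi(0) } &\leq 0
&&\mbox{for all test functions with } \chi \geq 0, \label{weak} \\
\intO{ \langle \V_{t,x}; E \rangle } + r \int_{\Ov{\Omega}} \D \tr \fC(t)
&\leq \E(\vU_0) &&\mbox{for a.a. } t \in (0,T). \label{energy}
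\end{align}
\end{Definition}

Since $\varphi$ and $\bfphi$ may change sign, \eqref{weak} comprises the equation
of continuity, the momentum equation, and the entropy inequality. We thus recover
\cite[Definition 2.1]{FLY} by taking
$r = \min\{ \frac12, \frac{d \gamma}{\gamma - 1} \} = \frac12$. The condition
$\E(\vU_0) < \infty$ includes $S_0 \geq \underline{s} \vr_0$ and is the hypothesis
on the data made there. The condition $\V_{t,x}(Q) = 1$ is the entropy minimum
principle, which \cite[Remark 2.3]{FLY} treats as a property of the solution
class; see also Remark \ref{Rmin}.

\subsection{Basic properties}
\label{bp}

Let $\vU = \langle \V; \tU \rangle$ be the expected value of a DMV solution. By
Jensen's inequality and Lemma \ref{LE}(i), $\vU \in L^\infty(0,T; L^q(\Omega))$.
If $\phi \in C^\infty_c(\Omega; R^{d+2})$ has non-negative last component, then
\eqref{weak} shows that $t \mapsto \intO{\vU \cdot \phi}$ is a.e.\ the sum of a
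Lipschitz function and a non-decreasing one. Such $\phi$ span a dense subspace of
the dual of $L^q$. So we may, as in \cite{FLY}, choose the representative
\[
\vU(0) = \vU_0, \qquad
\vU(t) = \lim_{h \to 0+} \frac1h \int_{t-h}^t \vU(t') \,\D t'
\quad \mbox{weakly in } L^q(\Omega), \quad 0 < t \leq T.
\]
Test functions independent of $x$ show that the mass $M = \intO{\vr(t)}$ is
constant and that $\Sigma$ is non-decreasing. Multiplying $\Phi$ in \eqref{weak}
by a cut-off which falls linearly from $1$ to $0$ on $(\tau - h, \tau)$, and
letting $h \to 0$, we obtain
\begin{equation} \label{stop}
\B_0^\tau[\Phi] + \intO{ \vU_0 \cdot \Phi(0) } \leq
\intO{ \vU(\tau) \cdot \Phi(\tau) } \qquad \mbox{for } 0 < \tau < T,\ \chi \geq 0.
\end{equation}

\section{Main result on maximal DMV solutions}
\label{M}

\begin{Definition}[{\bf Maximal DMV solution}]
A DMV solution with expected value $\vU$ is \emph{maximal} if no DMV solution with
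the same data has an expected value $\vU'$ such that $\vU \prec_{\rm D} \vU'$.
\end{Definition}

\begin{mdframed}
\begin{Theorem}[{\bf Maximal DMV solutions are weak solutions}] \label{T}
Let $\Omega \subset R^d$ be a bounded Lipschitz domain, $\gamma > 1$, $r > 0$, and
$\E(\vU_0) < \infty$. Let $(\V, \fC)$ be a maximal DMV solution with expected
value $\vU$.

Then
\begin{equation} \label{concl}
\V_{t,x} = \delta_{\vU(t,x)}, \qquad \fC(t) = 0, \qquad \E(\vU(t)) = \E(\vU_0)
\qquad \mbox{for a.a. } t,\ x.
\end{equation}
In particular, by \eqref{weak}, $\vU$ is a weak solution of \eqref{euler} with
the data $\vU_0$, and its total energy keeps the initial value.
\end{Theorem}
\end{mdframed}

Theorem 3.2 of \cite{FLY} is the case of a smooth domain, $d = 2,3$, and
$r = \frac12$. The proof also gives the following statement, which applies in
particular to the limits of oscillatory approximations studied there.

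\begin{Corollary} \label{Cor}
If a DMV solution violates \eqref{concl}, there are DMV solutions with the same
data whose expected values satisfy
$\vU \prec_{\rm D} \vU^n \prec_{\rm D} \vU^{n+1}$ for all $n \geq 1$.
\end{Corollary}

\section{Continuation by separation}
\label{s}

\begin{Proposition}[{\bf Continuation}] \label{PC}
Let $0 \leq \tau < T$ and $\E(\vU_*) < \infty$. Then there is a pair $(\V, \fC)$
on the time interval $(\tau, T)$ such that
\begin{align}
\B_\tau^T[\Phi] + \intO{ \vU_* \cdot \Phi(\tau) } &= 0
&&\mbox{for all test functions } \Phi, \label{c1} \\
\intO{ \langle \V_{t,x}; E \rangle } + r_0 \int_{\Ov{\Omega}} \D \tr \fC(t)
&\leq \E(\vU_*) &&\mbox{for a.a. } t \in (\tau,T). \label{c2}
\end{align}
\end{Proposition}

Put $G = [\tau, T] \times \Ov{\Omega}$. If we integrate \eqref{c2} against a
weight $\psi(t)$ and add \eqref{c1}, the data enter the right-hand side through
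the linear form
\[
\ell(\Phi, \psi) = \E(\vU_*) \int_\tau^T \psi \dt
- \intO{ \vU_* \cdot \Phi(\tau) } .
\]

\subsection{One test function}

\begin{Lemma} \label{L1}
For any test function $\Phi$ and any $\psi \in C[\tau, T]$, $\psi > 0$, there is a
field $\vW : G \to Q$ such that $\vW$, $E(\vW)$, $\F(\vW)$ are continuous and
\[
\int_G \Big[ \vW \cdot \partial_t \Phi + \F(\vW) : \Grad \Phi + \psi E(\vW) \Big]
\dx \dt \leq \ell(\Phi, \psi).
\]
\end{Lemma}

\begin{proof}
For $\vz = (\alpha, \vb, \theta) \in R^{d+2}$ let
\[
P(\vz) = \max_{\vU \in Q} \big[ \vz \cdot \vU - E(\vU) \big].
\]
By Lemma \ref{LE}, the maximizer $\vW(\vz)$ exists, is unique, and is locally
bounded in $\vz$. Limits of maximizers are maximizers, so $\vW$ is continuous.
The inequalities
\[
\vW(\vz) \cdot \bm{h} \leq P(\vz + \bm{h}) - P(\vz)
\leq \vW(\vz + \bm{h}) \cdot \bm{h}
\]
then give $P \in C^1$ and $\nabla P = \vW$.

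Suppose $\vW(\vz) = (\vr, \vm, S) \ne 0$. Variation of $\vm$ yields
$\vm = \vr \vb$. Along the ray through $\vW$, the kinetic and internal energies
are homogeneous of degrees $1$ and $\gamma$. Variation along this ray yields
$\vz \cdot \vW = E + p$, that is, $P = p$. Consequently,
\begin{equation} \label{flux}
\F(\vW) = \vW \otimes \vb + (0; P\, \mathbb{I}; 0), \qquad
E(\vW) = \vz \cdot \vW - P,
\end{equation}
and these formulas hold trivially if $\vW = 0$.

Now put $\lambda(t) = \int_t^T \psi$ and evaluate $P$ and $\vW$ at
$\vz = \Phi/\lambda$. This is a $C^1$ field which vanishes near $t = T$ and
satisfies $\vb \cdot \bm{n}|_{\partial \Omega} = 0$. Since
$\partial_t \Phi = \lambda \partial_t \vz - \psi \vz$, the chain rule and
\eqref{flux} give
\begin{equation} \label{key}
\vW \cdot \partial_t \Phi + \psi E(\vW) + \F(\vW) : \Grad \Phi
= \partial_t (\lambda P) + \Div (\lambda P \vb).
\end{equation}
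The integral of \eqref{key} over $G$ equals
$- \lambda(\tau) \intO{ P(\vz(\tau)) }$. This is at most $\ell(\Phi, \psi)$,
because $P(\vz) \geq \vz \cdot \vU_* - E(\vU_*)$.
\end{proof}

\subsection{Proof of Proposition \ref{PC}}

\noindent {\bf Step 1: A compact phase space.}
In the spirit of \cite{DM}, let $K$ be the closure of $J(Q)$, where
\[
J(\vU) = \frac{ \big( 1, \vU, \F(\vU), E(\vU) \big) }{1 + E(\vU)} .
\]
It is compact by \eqref{stress} and Lemma \ref{LE}(ii). Its points
$k = (k_0, k_U, k_F, k_E)$ satisfy $k_0, k_E \geq 0$ and $k_0 + k_E = 1$. We
claim that
\begin{equation} \label{dec}
k_U = k_0 \hU, \qquad k_F = k_0 \F(\hU) + (0; \mathbb{A}; 0), \qquad
k_E \geq k_0 E(\hU) + r_0 \tr \mathbb{A}
\end{equation}
for some Borel functions $\hU(k) \in Q$ and
$\mathbb{A}(k) \in R^{d \times d}_{\rm sym}$, $\mathbb{A} \geq 0$. Write
$k = \lim J(\vU_j)$.
\begin{itemize}
\item If $k_U \ne 0$, Lemma \ref{LE}(ii) keeps $\vr_j$ away from zero and
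$E(\vU_j)$ bounded. Then $\vU_j$ converges to the state $\hU = k_U/k_0$ of
positive density, and $k = J(\hU)$. Take $\mathbb{A} = 0$.
\item If $k_U = 0$, then $\vr_j \to 0$ or $E(\vU_j) \to \infty$ along a
subsequence. By Lemma \ref{LE}(ii), the first and last rows of $k_F$ vanish. Take
$\hU = 0$, let $\mathbb{A}$ be the middle block of $k_F$, and use \eqref{stress}.
\end{itemize}

\noindent {\bf Step 2: Separation.}
The functions
\[
f(t,x,k) = k_U \cdot \partial_t \Phi + k_F : \Grad \Phi + k_E \psi - k_0 g,
\]
with $\Phi$, $\psi$ as in Lemma \ref{L1} and $g \in C(G)$,
$\int_G g = \ell(\Phi, \psi)$, form a convex cone in $C(G \times K)$. None of them
is everywhere positive, since Lemma \ref{L1} says that
\[
\int_G \big( 1 + E(\vW) \big) f \big( t,x, J(\vW) \big) \dx \dt \leq 0 .
\]
The Hahn--Banach theorem separates this cone from the open convex cone of positive
functions. By the Riesz representation theorem, there is therefore a finite
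non-negative measure $\mu \ne 0$ on $G \times K$ with $\int f \,\D\mu \leq 0$ for
all the above $f$. The inequality extends to $\psi \geq 0$: add $\varepsilon$ to
$\psi$ and $\varepsilon \E(\vU_*)/|\Omega|$ to $g$, and let $\varepsilon \to 0$.

Taking $\Phi = 0$, $\psi = 0$, we find $\int k_0 g \,\D\mu = 0$ for every $g$ of
zero mean. Hence the projection of $k_0 \mu$ on $G$ is $c \dx \dt$ with a constant
$c \geq 0$, and
\begin{equation} \label{mu}
\int_{G \times K} \big[ k_U \cdot \partial_t \Phi + k_F : \Grad \Phi
+ k_E \psi \big] \,\D\mu \leq c\, \ell(\Phi, \psi)
\qquad \mbox{for all } \Phi \mbox{ and all } \psi \geq 0.
\end{equation}
If $c = 0$, the choice $\Phi = 0$, $\psi = 1$ gives
$\int (k_0 + k_E) \,\D\mu = 0$, contrary to $\mu \ne 0$. We may thus normalize
$\mu$ so that $c = 1$.

\medskip
\noindent {\bf Step 3: The solution.}
By \eqref{mu} with $\Phi = 0$, the projection of $k_E \mu$ on the time axis is at
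most $\E(\vU_*) \dt$, while that of $k_0 \mu$ is $|\Omega| \dt$. So $\mu$
disintegrates as $\D t \otimes \mu_t$, with
\begin{equation} \label{mut}
\int_{\Ov{\Omega} \times K} k_E \,\D\mu_t \leq \E(\vU_*) \quad \mbox{for a.a. } t.
\end{equation}
The image of $k_0 \mu$ under $(t,x,k) \mapsto (t,x,\hU(k))$ projects to the
Lebesgue measure on $G$. It therefore disintegrates as
$\D t \dx \otimes \V_{t,x}$ with $\V_{t,x} \in \mathfrak{P}(Q)$. Let $\fC(t)$ be
the projection of $\mathbb{A} \mu_t$ on $\Ov{\Omega}$. In view of \eqref{dec},
relation \eqref{mu} for $\pm \Phi$ and $\psi = 0$ is \eqref{c1}, and \eqref{mut}
implies \eqref{c2}. \qed

\section{Proof of Theorem \ref{T}}
\label{P}

By \eqref{energy} and Jensen's inequality, the energy defect
$D_{\rm E}(t) = \E(\vU_0) - \E(\vU(t))$ satisfies
\[
D_{\rm E}(t) \geq \intO{ \big[ \langle \V_{t,x}; E \rangle - E(\vU) \big] }
+ r \int_{\Ov{\Omega}} \D \tr \fC(t) \geq 0 \quad \mbox{for a.a. } t.
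\]
As $E$ is strictly convex, \eqref{concl} follows if $D_{\rm E} = 0$ a.e. Suppose
instead that $D_{\rm E} > 0$ on a set of positive measure. Since $\Sigma$ is
monotone, almost every $\tau \in (0,T)$ in this set satisfies
\begin{equation} \label{tau}
D_{\rm E}(\tau) > 0, \qquad \frac{\D^+}{\D t} \Sigma(\tau) < \infty.
\end{equation}
Fix such a $\tau$. Note that $\E(\vU_0) > 0$, and so $M > 0$.

\subsection{Heating the gas}
\label{heat}

Put $\vU_* = (\vr, \vm, S + \kappa \vr)(\tau)$. This multiplies the internal
energy by $e^{\kappa/c_v}$, so $\E(\vU_*) < \E(\vU_0)$ for a small $\kappa > 0$.
Keep $(\V, \fC)$ on $(0,\tau)$, and on $(\tau, T)$ replace it by the pair from
Proposition \ref{PC}. Adding \eqref{stop} and \eqref{c1}, we get for the new pair
\[
\B_0^T[\Phi] + \intO{ \vU_0 \cdot \Phi(0) } \leq
- \kappa \intO{ \vr(\tau) \chi(\tau) } \leq 0 \qquad \mbox{if } \chi \geq 0,
\]
which is \eqref{weak}. If $r \leq r_0$, then \eqref{c2} gives \eqref{energy}, and
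the new pair is a DMV solution.

Its expected value equals $\vU$ on $[0,\tau]$. By \eqref{c1} with
$\Phi = (0,0,\chi(t))$, its total entropy equals $\Sigma(\tau) + \kappa M$ for all
$t > \tau$. The right derivative at $\tau$ is thus infinite, and \eqref{tau}
contradicts maximality. This proves the theorem for $r \leq r_0$, in particular
for $r = \frac12$ and $\gamma \leq 1 + \frac2d$.

\subsection{The case $r > r_0$}

The same argument applies once the pair in Proposition \ref{PC} is chosen so that
\begin{equation} \label{small}
r_0 \int_{\Ov{\Omega}} \D \tr \fC(t) \leq \delta \ \mbox{ for a.a. } t \in (\tau,T),
\qquad \delta = \frac{r_0}{r} \big( \E(\vU_0) - \E(\vU_*) \big) > 0,
\end{equation}
because \eqref{c2} and \eqref{small} imply \eqref{energy}. We achieve this by
finitely many restarts, cf.\ the related use of Zorn's lemma in
\cite[Section 7]{FLY}.

Let $\vU'$ be the expected value of a pair satisfying \eqref{c1}, \eqref{c2}. As
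\eqref{c1} is an equality, the reasoning of Section \ref{bp} shows that $\vU'$ is
weakly continuous in $L^q$, that $\vU'(\tau) = \vU_*$, and that the analogue of
\eqref{stop} is an equality for all $\Phi$. In particular, $\E(\vU'(t))$ is
l.s.c.\ in $t$.

As long as $\E(\vU'(t)) > \E(\vU_*) - \delta$, the bound \eqref{small} follows
from \eqref{c2} and Jensen's inequality. If this condition fails before $T$, there
is a first time $t_1 > \tau$ at which it fails. Continue from $t_1$ by
Proposition \ref{PC} with the data $\vU'(t_1)$, which preserves \eqref{c1} and
\eqref{c2}. Then repeat the procedure with $t_1$, $\vU'(t_1)$ in place of $\tau$,
$\vU_*$ and the same $\delta$. Each restart lowers the energy of the data by at
least $\delta$, so there are at most $\E(\vU_*)/\delta$ of them. This yields
\eqref{small} and completes the proof of Theorem \ref{T}. \qed

\medskip

For Corollary \ref{Cor}, choose times $\tau_1 > \tau_2 > \dots$ satisfying
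\eqref{tau}, and let $\vU^n$ be the expected value of the solution heated at
$\tau_n$. Then $\vU \prec_{\rm D} \vU^n$. As $\vU^n = \vU$ on $[0, \tau_n]$,
relation \eqref{order} holds for $\vU^n$, $\vU^{n+1}$ at the time $\tau_{n+1}$.

\begin{Remark}[{\bf Role of the minimum principle}] \label{Rmin}
One may allow $\V_{t,x}$ to charge all states with $\vr > 0$, as well as the
half-line $\{ (0,0,S) \mid S \leq 0 \}$, with $E = 0$ and $\F = 0$ on the latter.
Theorem \ref{T} remains valid if only the \emph{expected values} lie in $Q$.
Indeed, the competitor is built in the same way, and equality in Jensen's
inequality still forces a Dirac mass. If $\vr > 0$, the tangent plane at $\vU$
touches the graph of $E$ only at $\vU$. If $\vU = 0$, the measure sits on the
half-line and has mean zero.

Suppose that even this bound is dropped, and one retains only the representative
$\vU(t)$ with $\vr(t) \in L^\gamma(\Omega)$, as in \cite[Section 3]{FLY}. Before
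heating, replace $S(\tau)$ by $\max\{ S(\tau), -j \vr(\tau) \}$. This costs at
most $c_v e^{-j/c_v} \intO{\vr(\tau)^\gamma}$ in energy. For large $j$, our
argument with $\underline{s} = -j$ shows again that a maximal solution has
$D_{\rm E} = 0$ a.e. Thus $\fC = 0$, $\V$ is a Dirac mass outside the vacuum, and
$\vU$ is a weak solution.
\end{Remark}

\section{Conclusion}

The existence theory behind the theorem of \cite{FLY} can be replaced by the
identity \eqref{key} and a separation of two convex cones. The boundary enters
only through the divergence theorem, which is why Lipschitz regularity is enough,
cf.\ \cite[Remark 2.4]{FLY}. As our competitor is not built from approximations,
we make no claim on the variant \cite[Theorem 4.6]{FLY}, where competitors must be
limits of consistent approximations. Nor does the argument decide whether maximal
solutions exist.

\begin{thebibliography}{99}
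\small

\bibitem{BFH} D.~Breit, E.~Feireisl, and M.~Hofmanov\'a.
Dissipative solutions and semiflow selection for the complete Euler system.
\emph{Comm. Math. Phys.} {\bf 376} (2020), 1471--1497.

\bibitem{Bre} Y.~Brenier.
Solution by convex minimization of the Cauchy problem for hyperbolic systems of
conservation laws with convex entropy. arXiv:1710.03754, 2017.

\bibitem{BF} J.~B\v{r}ezina and E.~Feireisl.
Measure-valued solutions to the complete Euler system.
\emph{J. Math. Soc. Japan} {\bf 70} (2018), 1227--1245.

\bibitem{CFKM} E.~Chiodaroli, E.~Feireisl, O.~Kreml, and S.~Markfelder.
Maximal entropy production principle and the Euler system of gas dynamics.
arXiv:2605.26687, 2026.

\bibitem{Daf} C.~M.~Dafermos.
The entropy rate admissibility criterion for solutions of hyperbolic conservation
laws. \emph{J. Differential Equations} {\bf 14} (1973), 202--212.

\bibitem{DiP} R.~J.~DiPerna.
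Measure-valued solutions to conservation laws.
\emph{Arch. Rational Mech. Anal.} {\bf 88} (1985), 223--270.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda.
Oscillations and concentrations in weak solutions of the incompressible fluid
equations. \emph{Comm. Math. Phys.} {\bf 108} (1987), 667--689.

\bibitem{EL} T.~Eiter and R.~Lasarzik.
Existence of energy-variational solutions to hyperbolic conservation laws.
arXiv:2211.12307, 2022.

\bibitem{ELS} T.~Eiter, R.~Lasarzik, and M.~\'Sliwi\'nski.
Existence and selection of solutions in the energy-variational framework with
applications in fluid dynamics. arXiv:2601.20455, 2026.

\bibitem{Fei} E.~Feireisl.
The Euler system of gas dynamics. arXiv:2603.29619, 2026.

\bibitem{FKKM} E.~Feireisl, C.~Klingenberg, O.~Kreml, and S.~Markfelder.
On oscillatory solutions to the complete Euler system.
\emph{J. Differential Equations} {\bf 269} (2020), 1521--1543.

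\bibitem{FLY} E.~Feireisl, M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, and C.~Yu.
Oscillatory approximations and maximum entropy principle for the Euler system of
gas dynamics. arXiv:2505.02070, 2025.

\bibitem{God} S.~K.~Godunov.
An interesting class of quasilinear systems.
\emph{Dokl. Akad. Nauk SSSR} {\bf 139} (1961), 521--523.

\bibitem{KZ} D.~Kr\"oner and W.~M.~Zajaczkowski.
Measure-valued solutions of the Euler equations for ideal compressible polytropic
fluids. \emph{Math. Methods Appl. Sci.} {\bf 19} (1996), 235--252.

\bibitem{Vor} D.~Vorotnikov.
Dafermos' principle and Brenier's duality scheme for defocusing dispersive
equations. arXiv:2501.05389, 2025.

\end{thebibliography}

\end{document}
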